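\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\sk}{\mathrm{sk}}

\title{Moser-Tardos Beyond Shearer's Bound: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolipaka and Szegedy (STOC'11) showed that Shearer's condition suffices for the Moser-Tardos algorithm to be efficient. He, Li and Sun (SODA'23) proved that the algorithm has a strictly larger efficient region exactly when the dependency graph is not chordal, and they bounded the gain in terms of the chordless cycles.

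We give a short, self-contained proof of their theorem, with better bounds. The main step shows that, along a matching, an intersection of probability $\delta$ lets one subtract $\delta^2$ from the probability of one of the two events. We prove it by taking a minimal resampling sequence and comparing two geometric series. A truncation inequality then shows that events on a chordless cycle intersect as much as is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{A_1,\dots,A_m\}$ be bad events with probability vector $\vec p\in(0,1]^m$ and dependency graph $G$ on $[m]$. The Lov\'asz Local Lemma (LLL)~\cite{EL} gives conditions on $G$ and $\vec p$ under which, with positive probability, no bad event occurs. The optimal condition is due to Shearer~\cite{Shearer}; see also~\cite{SS}. For $S\subseteq[m]$ let
\[
Z_S(\vec x)\triangleq\sum_{I\subseteq S,\ I\text{ independent in }G}(-1)^{|I|}\prod_{i\in I}x_i .
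\]
A vector $\vec x\ge\vec 0$ is \emph{in Shearer's bound} if $Z_S(\vec x)>0$ for all $S\subseteq[m]$, and \emph{beyond Shearer's bound} otherwise. Shearer proved that $G$ and $\vec p$ alone guarantee the conclusion of the LLL if and only if $\vec p$ is in Shearer's bound. The set of these probability vectors is denoted by $\I_a(G)$.

\medskip
\noindent\underline{The variable setting.} In most applications there are independent random variables $X_1,\dots,X_n$, and each $A_i$ is determined by a given set $\vbl(A_i)$ of them. We write $\A\sim(G,\vec p)$ for such a system if $\Pr(A_i)=p_i$ for all $i$ and any two events that share a variable are adjacent in $G$. This covers the canonical dependency graph, whose edges are exactly the pairs sharing a variable.

\medskip
\noindent\underline{The Moser-Tardos algorithm.} The algorithm of Moser and Tardos~\cite{MT} (MT algorithm) first samples all variables. Then, as long as some bad event holds, it selects one that holds and resamples its variables. The selection rule is arbitrary. Let $T$ be the number of resampling steps. The efficient region $\I_{MT}(G)$ consists of those $\vec p$ for which $\E[T]$ is bounded over all $\A\sim(G,\vec p)$ and all selection rules. Kolipaka and Szegedy~\cite{KS} proved that $\I_a(G)\subseteq\I_{MT}(G)$, with $\E[T]\le m/\eps$ when $(1+\eps)\vec p$ is in Shearer's bound. This led to the following question.

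\medskip
\noindent\textit{\textbf{Problem 1}: for which graphs is $\I_{MT}(G)$ larger than $\I_a(G)$, and by how much?}
\medskip

He, Li and Sun~\cite{HLS} identified these graphs as the non-chordal ones and gave an explicit lower bound on the gain. The purpose of this paper is to prove their theorem simply.

\subsection{Results and contributions}

\subsubsection{The main theorem}
We measure the gain as in~\cite{HLS}. Inequalities between vectors are entrywise.

\begin{definition}[Gap]\label{def:gap}
For $\vec p\ge\vec 0$, let $d(\vec p,G)$ be the maximum of $\|\vec p-\vec x\|_1$ over all $\vec x$ beyond Shearer's bound with $\vec 0\le\vec x\le\vec p$. If there is no such $\vec x$, let $d(\vec p,G)=-1$.
\end{definition}

A \emph{chordless cycle} is an induced cycle with at least four vertices, and $G$ is \emph{chordal} if it has none. For a chordless cycle $C$ put
\[
p_C\triangleq\min_{j\in C}p_j,\qquad
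\gamma_C\triangleq\max\Big\{\frac{2}{|C|}\sum_{j\in C}\sqrt{p_j}-1,\ 0\Big\},
\]
\[
R(\vec p,C)\triangleq\frac{1}{48}\,|C|\,p_C^2\,\gamma_C^2,\qquad
R_0(\vec p,C)\triangleq\frac{1}{545}\,|C|\,p_C^4\,\gamma_C^2 .
\]

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $[m]$.
\begin{itemize}
\item[(a)] If $G$ is chordal, then $\I_{MT}(G)=\I_a(G)$.
\item[(b)] Let $C_1,\dots,C_\ell$ be vertex-disjoint chordless cycles of $G$, and let $\vec p\in(0,1]^m$. If
\[
d(\vec p,G)<\sum_{i\le\ell}R(\vec p,C_i),
\]
then $\vec p\in\I_{MT}(G)$. More precisely, $d((1+\eps)\vec p,G)<\sum_iR(\vec p,C_i)$ for all small $\eps>0$, and $\E[T]\le m/\eps$ for every $\eps>0$ that satisfies this inequality.
\item[(c)] Let $C$ be a chordless cycle of $G$ of length $K$. Then there are $\vec p,\vec p'\in(0,1)^m$ with
\[
2^{-10}K^{-3}\le d(\vec p,G)<R(\vec p,C),\qquad
2^{-20}K^{-3}\le d(\vec p',G)<R_0(\vec p',C).
\]
Both vectors lie in $\I_{MT}(G)\setminus\I_a(G)$.
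\end{itemize}
\end{theorem}

The main theorem of He, Li and Sun~\cite[Theorem 1.5]{HLS} consists of (a), of the first assertion of (b) with $R_0$ in place of $R$, and of the assertion about $\vec p'$ for a shortest chordless cycle. Since $R_0\le R$, it is contained in Theorem~\ref{thm:main}.

\subsubsection{The intersection LLL}
Write $\delta_{ab}\triangleq\Pr(A_a\cap A_b)$. An \emph{oriented matching} $\M$ is a matching of $G$ whose edges are given as ordered pairs. If $(a,b)\in\M$, we call $a$ a \emph{tail} and $b$ a \emph{head}. Define $\vec q\ge\vec 0$ by
\begin{equation}\label{eq:q}
q_b\triangleq p_b-\delta_{ab}^2\quad\text{for }(a,b)\in\M,\qquad\qquad q_i\triangleq p_i\quad\text{if $i$ is not a head.}
\end{equation}

\begin{theorem}[Intersection LLL]\label{thm:ill}
Let $\A\sim(G,\vec p)$, let $\M$ be an oriented matching, and let $\eps>0$. If $(1+\eps)\vec q$ is in Shearer's bound, then $\E[T]\le m/\eps$.
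\end{theorem}

The original intersection LLL~\cite[Theorem 1.6]{HLS} subtracts $\delta_{ab}^2/17$ at both ends of each matching edge. Theorem~\ref{thm:ill} implies it with $1/2$ in place of $1/17$ (Corollary~\ref{cor:sym}).

\begin{remark}
In \eqref{eq:q}, $\delta_{ab}^2$ cannot be replaced by $c\,\delta_{ab}^2$ for any $c>1$. Take two events of probability $(1+\delta)/2$ that cover the space, so that the algorithm never stops. For $\delta$ slightly above $1/c$, the reduced probabilities are positive and have sum $1+\delta-c\delta^2<1$.
\end{remark}

\subsection{Technique overview}
We keep the plan of~\cite{HLS}: intersections help the algorithm, and chordless cycles force intersections. Both steps become much shorter.

\subsubsection{Proof overview of Theorem~\ref{thm:ill}}
Kolipaka and Szegedy bound $\E[T]$ by a sum over witness DAGs. We take three ideas for improving this bound from~\cite{HLS}:
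\begin{itemize}
\item the witnesses for the $r$-th resampling of an event should be treated together;
\item by Cauchy-Schwarz, both orders of resampling $A_a$ and $A_b$ are feasible with probability at least $\delta_{ab}^2$;
\item an occurrence of $b$ where nothing is saved can be paid for by witnesses that have an extra $a$ in front of it.
\end{itemize}
In~\cite{HLS} these ideas are carried out with an auxiliary table of coins, an arc-reversal procedure and its termination proof, a second graph with split vertices, and an injection defined on witness DAGs with four-part node partitions.

We need none of these constructions. We write witnesses as words and always prefer $ba$ to $ab$. In a minimal feasible word no factor $ab$ can be swapped, so each such factor costs $p_ap_b-\delta_{ab}^2$ instead of $p_ap_b$. The blocks $b,\,ab,\,aab,\dots$ then have total cost
\begin{equation}\label{eq:key}
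p_b+\sum_{k\ge1}p_a^{k-1}\big(p_ap_b-\delta_{ab}^2\big)
\;=\;\frac{p_b-\delta_{ab}^2}{1-p_a}
\;=\;\sum_{k\ge0}p_a^k\,q_b ,
\end{equation}
which is their ordinary weight under $\vec q$. To apply this identity, it suffices to represent the witness DAGs by a set of words that is closed under lengthening a block.

\subsubsection{Proof overview of Theorem~\ref{thm:cycle}}
A rectangle of area $p$ has sides of total length at least $2\sqrt p$. Hence rectangles placed around a cycle $C$ must overlap once $\sum_j2\sqrt{p_j}>|C|$. In~\cite{HLS} general events are replaced by rectangles one at a time, with control of the loss. We leave the events unchanged, and use truncated conditional probabilities in the role of the sides.

\subsection{Related works}
The resampling table comes from~\cite{MT}. Witness DAGs are the form given by Haeupler and Harris~\cite{HH} to the stable set sequences of~\cite{KS}. Viewed as classes of words, they are the traces of Cartier and Foata~\cite{CF}, and Knuth~\cite{Knuth} analyses the MT algorithm in that language. Harris~\cite{Harris} went beyond Shearer's bound for event systems with additional structure.

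For the mere existence of a good assignment, a gap to Shearer's bound was found for the $4$-cycle in~\cite{KS} and for all non-chordal graphs in~\cite{HLLWX}. It was quantified through intersections on cycles in~\cite{HLSZ}. Part (a) of Theorem~\ref{thm:main} predates~\cite{HLS}, where it is quoted from~\cite{KS,HLLWX}; see also Pegden~\cite{Pegden}. Sason~\cite{Sason} gives a recent survey. We know of no earlier proof of the non-chordal case other than that of~\cite{HLS}. That paper also estimates gaps on lattices, an application we do not revisit.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:ill} proves Theorem~\ref{thm:ill}, Section~\ref{sec:cycle} bounds the intersections on a cycle, and Section~\ref{sec:beyond} deduces Theorem~\ref{thm:main}. We use two older results that are also used in~\cite{HLS}, namely Lemmas~\ref{lem:ks} and~\ref{lem:chordal}. The appendix proves them for completeness.

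\section{Preliminaries}\label{sec:pre}

\subsection{Shearer's bound}
Let $N[v]$ consist of $v$ and its neighbors in $G$. For $v\in S$, splitting the independent sets according to whether they contain $v$ gives
\begin{equation}\label{eq:rec}
Z_S=Z_{S\setminus\{v\}}-x_v\,Z_{S\setminus N[v]} .
\end{equation}

\begin{fact}\label{fact:mono}
If $Z_S(\vec p)>0$ for all $S\subseteq U$, then $Z_S(\vec x)\ge Z_S(\vec p)$ for all $S\subseteq U$ and $\vec 0\le\vec x\le\vec p$. In particular, Shearer's bound is closed downwards.
\end{fact}
\begin{proof}
By induction on $|S|$, each derivative $\partial Z_S/\partial x_v=-Z_{S\setminus N[v]}$, $v\in S$, is negative on the box $\vec 0\le\vec x\le\vec p$.
\end{proof}

\begin{fact}\label{fact:usc}
The function $d(\cdot,G)$ is non-decreasing. If $\vec p_k\to\vec p$, then $\limsup_k d(\vec p_k,G)\le d(\vec p,G)$.
\end{fact}
\begin{proof}
The first claim is clear. The vectors beyond Shearer's bound form a closed set. So any limit point of maximizers for the $\vec p_k$ in Definition~\ref{def:gap} is admissible for $\vec p$.
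\end{proof}

\subsection{Words and witness DAGs}
A \emph{word} is a finite sequence $w=w_1\cdots w_t$ of letters from $[m]$. Its \emph{weight} under a vector $\vec x$ is $\vec x^w\triangleq\prod_sx_{w_s}$. The \emph{witness DAG} (wdag) of $w$ has a node $(i,r)$, labelled $i$, for the $r$-th occurrence of each letter $i$. Two occurrences whose letters are equal or adjacent in $G$ are joined by an arc from the earlier to the later one.

Words are \emph{equivalent} if they have the same wdag. Equivalent words have the same weight, which we also call the weight of the wdag. They remain equivalent if the same occurrence $(i,r)$ is erased from both. A word and its wdag are \emph{proper} if the wdag has exactly one sink, which is then the last letter. A \emph{transversal} is a set of proper words containing exactly one word for each proper wdag.

\begin{lemma}[\cite{KS}]\label{lem:ks}
Let $\vec x\ge\vec 0$ and $\eps>0$. If $(1+\eps)\vec x$ is in Shearer's bound, then $\sum_{w\in\W}\vec x^w\le m/\eps$ for every transversal $\W$.
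\end{lemma}

\section{Proof of Theorem~\ref{thm:ill}}\label{sec:ill}

Fix $\A\sim(G,\vec p)$ and an oriented matching $\M$. A \emph{marked pair} in a word is a pair of consecutive letters $ab$ with $(a,b)\in\M$. Marked pairs do not overlap, since no head is a tail. The \emph{cost} $c(w)$ is the product with a factor $p_ap_b-\delta_{ab}^2\ge0$ for each marked pair $ab$ of $w$, and a factor $p_i$ for each remaining letter $i$.

\subsection{An upper bound on the number of resamplings}

Draw in advance a \emph{resampling table}, which holds an infinite row of independent samples of each variable. A word is read from left to right, and each letter $i$ \emph{reads} the first unread entry in the row of every variable in $\vbl(A_i)$. The word is \emph{feasible} if, for each of its letters $i$, the event $A_i$ holds on the entries read. Run the MT algorithm with the first unread entries as its current assignment. Then every finite prefix of its sequence of resampled events is feasible.

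The entries read by an occurrence are determined by its in-neighbors in the wdag. Therefore feasibility depends only on the wdag, and it is preserved when a sink is erased.

Call a word \emph{rigid} if it is feasible, but swapping the two letters of any one marked pair makes it infeasible.

\begin{lemma}\label{lem:rigid}
For every word $w$, $\Pr(w\text{ is rigid})\le c(w)$.
\end{lemma}
\begin{proof}
A marked pair $ab$ reads one sample $\xi$ of $\vbl(A_a)\setminus\vbl(A_b)$, one sample $\zeta$ of $\vbl(A_b)\setminus\vbl(A_a)$, and two successive samples $\eta_1,\eta_2$ of the common variables. Swapping the pair does not change what the other letters read.

The order $ab$ requires $A_a(\xi,\eta_1)$ and $A_b(\eta_2,\zeta)$, which has probability $p_ap_b$. The order $ba$ requires $A_b(\eta_1,\zeta)$ and $A_a(\xi,\eta_2)$. So both orders succeed exactly when $A_a\cap A_b$ holds on both $(\xi,\eta_1,\zeta)$ and $(\xi,\eta_2,\zeta)$. This has probability
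\[
\E\big[\Pr(A_a\cap A_b\mid\xi,\zeta)^2\big]\ge\delta_{ab}^2 .
\]
Hence $ab$ succeeds and $ba$ fails with probability at most $p_ap_b-\delta_{ab}^2$. Rigidity requires this of every marked pair, and requires $A_i$ of every remaining letter $i$. These requirements concern disjoint sets of entries, so they are independent.
\end{proof}

\begin{lemma}\label{lem:upper}
For every transversal $\W$, $\E[T]\le\sum_{w\in\W}c(w)$.
\end{lemma}
\begin{proof}
Suppose that $A_v$ is resampled at least $r\ge1$ times. Then some feasible word contains the letter $v$ exactly $r$ times. Among these words choose $w$ as short as possible and, subject to that, with as few \emph{inversions} as possible. Here an inversion is a pair of positions $s<t$ with $(w_s,w_t)\in\M$.

A sink with a label other than $v$ could be erased, and two sinks cannot have the same label. So $w$ is proper and ends in $v$. Feasibility, length and the number of inversions depend only on the wdag, so we may take $w\in\W$. Swapping a marked pair lowers the number of inversions by one, so $w$ is rigid.

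The word $w$ determines $v$ and $r$. Thus $T$ is at most the number of rigid words in $\W$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{Choosing the transversal}

Let $(a,b)\in\M$. An occurrence of $b$, together with the maximal run of $a$'s immediately before it, forms a \emph{block} $a^kb$ with \emph{exponent} $k\ge0$. The \emph{skeleton} $\sk(w)$ is obtained from $w$ by shrinking every block to its head. For example, if $\M=\{(1,2)\}$, then $131122$ has skeleton $1322$ and exponents $(2,0)$. A word is determined by its skeleton and its exponents.

Order skeletons by length, and lexicographically within each length. For each proper wdag choose the word with the least skeleton, and let $\W^*$ be the set of chosen words. There are no ties. Indeed, the wdag determines the subsequence of $a$'s and $b$'s for each $(a,b)\in\M$, and these subsequences together with the skeleton determine the exponents.

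\begin{lemma}\label{lem:closed}
If $w\in\W^*$ and $w^+$ is obtained from $w$ by raising one exponent by $1$, then $w^+\in\W^*$.
\end{lemma}
\begin{proof}
The new tail has an arc to the head of its block, so $w^+$ is proper. Let $u$ be equivalent to $w^+$. Erasing the corresponding occurrence of the tail from $u$ gives a word $u^-$ equivalent to $w$. Every other tail that lies in a block of $u$ still lies in a block of $u^-$, so $\sk(u^-)$ is a subsequence of $\sk(u)$. Therefore
\[
\sk(w^+)=\sk(w)\le\sk(u^-)\le\sk(u).\qedhere
\]
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
By Lemmas~\ref{lem:upper} and~\ref{lem:ks}, it suffices to prove
\[
\sum_{w\in\W^*}c(w)\le\sum_{w\in\W^*}\vec q^{\,w}.
\]
We do so separately for the words with each given skeleton. Suppose the skeleton has $h$ occurrences of heads, and let $U\subseteq\{0,1,2,\dots\}^h$ be the set of exponent vectors of these words. By Lemma~\ref{lem:closed}, $U$ is closed upwards.

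The letters outside the blocks contribute the same constant factor to both sides. If the $s$-th block is $a^kb$, it contributes $\alpha_s(k)$ to $c(w)$ and $\beta_s(k)$ to $\vec q^{\,w}$, where
\[
\alpha_s(0)=p_b,\qquad
\alpha_s(k)=p_a^{k-1}(p_ap_b-\delta_{ab}^2)\ \ (k\ge1),\qquad
\beta_s(k)=p_a^{k}(p_b-\delta_{ab}^2)\ \ (k\ge0).
\]
For every $\kappa\ge0$ we have
\begin{equation}\label{eq:tails}
\sum_{k\ge\kappa}\alpha_s(k)\le\sum_{k\ge\kappa}\beta_s(k).
\end{equation}
For $\kappa\ge1$ this holds term by term. For $\kappa=0$ it is the identity \eqref{eq:key}; note that $p_a=q_a<1$ because $Z_{\{a\}}((1+\eps)\vec q)>0$.

Now consider $\sum_{\vec k\in U}\prod_s\alpha_s(k_s)$. When all coordinates but $k_s$ are fixed, $k_s$ ranges over the empty set or over a set $\{\kappa,\kappa+1,\dots\}$. All factors are non-negative, so by \eqref{eq:tails} replacing $\alpha_s$ by $\beta_s$ does not decrease the sum. Doing this for $s=1,\dots,h$ in turn proves the inequality.
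\end{proof}

The following symmetric form is not needed for Theorem~\ref{thm:main}. We record it for comparison with~\cite{HLS}.

\begin{corollary}\label{cor:sym}
Let $\A\sim(G,\vec p)$, and obtain $\vec p^-$ from $\vec p$ by subtracting $\delta_{ab}^2/2$ at both ends of every edge $\{a,b\}$ of a matching. If $(1+\eps)\vec p^-$ is in Shearer's bound, then $\E[T]\le m/\eps$.
\end{corollary}
\begin{proof}
Start at $\vec x=(1+\eps)\vec p^-$ and take an edge of the matching. No independent set contains both ends, so $Z_{[m]}$ changes linearly as mass is moved from one end to the other. Name the ends so that moving mass from $b$ to $a$ does not decrease $Z_{[m]}$, and continuously move the amount $(1+\eps)\delta_{ab}^2/2$. Inside Shearer's bound, \eqref{eq:rec} gives $Z_S\ge Z_{[m]}$ for all $S$. So no $Z_S$ can reach $0$ during the move. After all edges are treated, $\vec x=(1+\eps)\vec q$ for an orientation of the matching, and Theorem~\ref{thm:ill} applies.
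\end{proof}

\section{Lower bound on the intersections along a cycle}\label{sec:cycle}

\begin{theorem}\label{thm:cycle}
Let $\A\sim(G,\vec p)$ and let $C$ be a chordless cycle of $G$. Then the edges of $C$ contain a matching $\M$ with $\sum_{(a,b)\in\M}\delta_{ab}^2\ge R(\vec p,C)$.
\end{theorem}

The proof rests on the following version, for arbitrary events, of the inequality between the area and the sides of a rectangle.

\begin{lemma}\label{lem:sides}
Let $Y,Y'$ be independent random variables and let $A$ be an event of probability $p>0$. Put $\theta=\sqrt p/2$ and
\[
F=\min\{1,\Pr(A\mid Y)/\theta\},\qquad F'=\min\{1,\Pr(A\mid Y')/\theta\}.
\]
Then $\E F+\E F'\ge2\sqrt p$.
\end{lemma}
\begin{proof}
Suppose that $\E F+\E F'<2\sqrt p=4\theta$. Let $s=\Pr(F=1)$ and $s'=\Pr(F'=1)$. Then $s+s'<4\theta$, so
\[
\Pr(F=F'=1)=ss'\le(s+s')^2/4\le\theta(s+s').
\]
Where $F<1$ we have $\Pr(A\mid Y)=\theta F$. Hence $\Pr(A\cap\{F<1\})=\theta(\E F-s)$, and likewise $\Pr(A\cap\{F'<1\})=\theta(\E F'-s')$. These three events cover $A$. Adding gives $p\le\theta(\E F+\E F')<4\theta^2=p$, a contradiction.
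\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Number the vertices of $C$ cyclically by $i\in\mathbb Z/K\mathbb Z$. Let $Y_i$ be the tuple, possibly empty, of variables common to $A_i$ and $A_{i+1}$. Since $i-1$ and $i+1$ are not adjacent, $Y_{i-1}$ and $Y_i$ have no variable in common, and so they are independent. Let $F_i,F_i'$ be given by Lemma~\ref{lem:sides} for $A=A_i$, $Y=Y_i$ and $Y'=Y_{i-1}$.

Given $Y_i$, the events $A_i$ and $A_{i+1}$ are independent. Since $x+y\le1+xy$ for $x,y\in[0,1]$,
\[
\E F_i+\E F'_{i+1}\le1+\E[F_iF'_{i+1}]
\le1+\frac{4\,\E[\Pr(A_i\mid Y_i)\Pr(A_{i+1}\mid Y_i)]}{\sqrt{p_ip_{i+1}}}
\le1+\frac{4\delta_{i,i+1}}{p_C}.
\]
By Lemma~\ref{lem:sides}, the left-hand sides sum to at least $\sum_i2\sqrt{p_i}$. Hence $\sum_i\delta_{i,i+1}\ge Kp_C\gamma_C/4$, and Cauchy-Schwarz gives $\sum_i\delta_{i,i+1}^2\ge Kp_C^2\gamma_C^2/16$. The edges of a cycle split into three matchings, and one of them carries at least a third of this sum.
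\end{proof}

\section{The efficient region exceeds Shearer's bound}\label{sec:beyond}

We now prove Theorem~\ref{thm:main}. Part (a) uses the following known result.

\begin{lemma}[\cite{HLLWX}]\label{lem:chordal}
If $G$ is chordal and $\vec p\in(0,1]^m$ is beyond Shearer's bound, then there is a system $\A\sim(G,\vec p)$, with canonical dependency graph $G$, in which some bad event always holds.
\end{lemma}

For part (c) we compute the gap exactly for vectors that are constant on a cycle.

\begin{lemma}\label{lem:example}
Let $C$ be a chordless cycle of length $K$ and let $0\le t\le1/4$. There is $\rho\in(1/4,1)$ with $2\sqrt\rho-1>K^{-2}$ such that the vector $\vec p$ equal to $\rho$ on $C$ and to $0$ elsewhere has $d(\vec p,G)=t$.
\end{lemma}
\begin{proof}
Let $\rho=1/(4\cos^2\phi)$ with $\frac{\pi}{2K}\le\phi<\frac{\pi}{K+1}$. Then $1/4<\rho<1$ and $2\sqrt\rho-1\ge\phi^2/2>K^{-2}$. Let $z_j$ be the value of $Z$ on a $j$-vertex path with all entries $\rho$. By \eqref{eq:rec}, $z_j=z_{j-1}-\rho z_{j-2}$ with $z_{-1}=z_0=1$. Thus
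\[
z_j=\rho^{(j+1)/2}\,\frac{\sin((j+2)\phi)}{\sin\phi},
\]
which is positive for $j\le K-1$. Also $Z_C(\vec p)=z_{K-1}-\rho z_{K-3}$, so
\[
-\frac{Z_C(\vec p)}{z_{K-3}}=\rho\left(1-\frac{\sin((K+1)\phi)}{\sin((K-1)\phi)}\right).
\]
This quantity vanishes at $\phi=\frac\pi{2K}$ and has a limit greater than $1/4$ as $\phi\to\frac\pi{K+1}$. Choose $\phi$ so that it equals $t$.

Let $\vec 0\le\vec x\le\vec p$. A proper subset $S$ of $C$ induces disjoint paths, so $Z_S(\vec p)>0$, and then $Z_S(\vec x)\ge Z_S(\vec p)$ by Fact~\ref{fact:mono}. Thus $\vec x$ is beyond Shearer's bound if and only if $Z_C(\vec x)\le0$. Moreover, $\partial Z_C/\partial x_v=-Z_{C\setminus N[v]}(\vec x)\le-z_{K-3}$ for $v\in C$, whence
\[
Z_C(\vec x)\ge Z_C(\vec p)+z_{K-3}\|\vec p-\vec x\|_1=z_{K-3}\big(\|\vec p-\vec x\|_1-t\big).
\]
So $d(\vec p,G)\le t$. Lowering a single entry of $\vec p$ on $C$ by $t\le\rho$ makes $Z_C$ zero, so $d(\vec p,G)=t$.
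\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If $\vec p$ is in Shearer's bound, then so is $(1+\eps)\vec p$ for small $\eps>0$, and Theorem~\ref{thm:ill} applies with $\M=\emptyset$. Otherwise the algorithm never stops on the system of Lemma~\ref{lem:chordal}.

(b) By Fact~\ref{fact:usc}, $d((1+\eps)\vec p,G)<\sum_iR(\vec p,C_i)$ for all small $\eps>0$. Fix any $\eps>0$ satisfying this inequality, and any $\A\sim(G,\vec p)$. Theorem~\ref{thm:cycle} gives a matching in each $C_i$. The cycles are disjoint, so the union of these matchings is a matching. Orient it arbitrarily and define $\vec q$ by \eqref{eq:q}. Then $\vec 0\le\vec q\le\vec p$ and
\[
\|(1+\eps)\vec p-(1+\eps)\vec q\|_1\ge\sum_iR(\vec p,C_i)>d((1+\eps)\vec p,G).
\]
By Definition~\ref{def:gap}, $(1+\eps)\vec q$ is in Shearer's bound. Theorem~\ref{thm:ill} gives $\E[T]\le m/\eps$.

(c) The vectors of Lemma~\ref{lem:example} have $p_C>1/4$ and $\gamma_C>K^{-2}$. For them,
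\[
R>\frac{K^{-3}}{48\cdot16}>2^{-10}K^{-3},\qquad
R_0>\frac{K^{-3}}{545\cdot256}>2^{-20}K^{-3}.
\]
Take $t=2^{-10}K^{-3}$ for $\vec p$ and $t=2^{-20}K^{-3}$ for $\vec p'$, and replace the zero entries by a sufficiently small positive number. This does not change $R$ or $R_0$, and by Fact~\ref{fact:usc} it preserves the required inequalities. Both vectors lie in $\I_{MT}(G)$ by (b). Their gaps are positive, so by Fact~\ref{fact:mono} they are not in $\I_a(G)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:ks}}

We use the standard telescoping of ratios of the $Z_S$, as in~\cite{SS}. All polynomials are evaluated at $\vec x$, which is in Shearer's bound by Fact~\ref{fact:mono}. For $v\in S$ let $\mu(v,S)=x_vZ_{S\setminus N[v]}/Z_S$. By \eqref{eq:rec}, $1+\mu(v,S)=Z_{S\setminus\{v\}}/Z_S$. List $S\cap N[v]$ as $u_1,\dots,u_g$, and put $S_k=S\setminus\{u_1,\dots,u_{k-1}\}$. Then
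\begin{equation}\label{eq:tele}
\mu(v,S)=x_v\prod_{k=1}^{g}\big(1+\mu(u_k,S_k)\big).
\end{equation}

We claim that the proper wdags with at most $t$ nodes, labels in $S$ and sink label $v$ have total weight at most $\mu(v,S)$. We use induction on $t$, the case $t=0$ being trivial. Given such a wdag, remove its sink. Then, for $k=1,\dots,g$, remove the part $D_k$ formed by all remaining nodes labelled $u_k$ and all their remaining ancestors. Each $D_k$ is empty or is a proper wdag with fewer than $t$ nodes, labels in $S_k$ and sink label $u_k$. No node is left, because every node other than the sink is an in-neighbor of the sink or an ancestor of one. Arcs between different parts go from the earlier part to the later one, so $D_1,\dots,D_g$ determine the wdag. The claim now follows from \eqref{eq:tele}.

Finally, raising the single entry $x_v$ to $(1+\eps)x_v$ keeps the vector in Shearer's bound and multiplies $Z_{[m]}$ by $1-\eps\mu(v,[m])$. Hence $\mu(v,[m])<1/\eps$. Summing over $v$ completes the proof.\qed

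\section{Proof of Lemma~\ref{lem:chordal}}

The recursion below is that of~\cite{Pegden}. A chordal graph has a perfect elimination ordering~\cite{FG}, that is, a numbering of the vertices in which the later neighbors of each vertex form a clique. Let $L(v)$ be the set of earlier neighbors of $v$. Take independent uniform variables $X_1,\dots,X_m\in[0,1)$, and assign to $v$ the variables $X_u$ with $u\in L(v)\cup\{v\}$. Two vertices then share a variable exactly when they are adjacent. For $v=1,2,\dots$, as long as all earlier $y_u$ are below $1$, define
\[
y_v=\frac{p_v}{\prod_{u\in L(v)}(1-y_u)},\qquad
B_v=\{X_v<y_v,\ \text{and } X_u\ge y_u\text{ for all }u\in L(v)\}.
\]

Suppose that all $y_v<1$. Then $\Pr(B_v)=p_v$ and adjacent events are disjoint. By inclusion-exclusion,
\[
Z_S(\vec p)=\Pr\Big(\bigcap_{v\in S}\overline{B_v}\Big)\ge\prod_{v\in S}(1-y_v)>0
\]
for all $S$, contrary to the assumption.

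So there is a first $v$ with $y_v\ge1$. The events $B_1,\dots,B_v$ cover the space, since $B_u$ holds for the least $u$ with $X_u<y_u$. Also $\Pr(B_v)\le p_v$. Let $A_u=B_u$ for $u<v$, let $A_v\supseteq B_v$ be an event of probability $p_v$ on the variables of $v$, and let $A_u=\{X_u<p_u\}$ for $u>v$. This is the required system.\qed

\end{document}
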